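\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\OO}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the Open Mapping Theorem\\
for octonionic slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This work gives a short proof of the Open Mapping Theorem of Ghiloni, Perotti
and Stoppato for octonionic slice regular functions, at full strength. The proof
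combines Hurwitz's Theorem in one complex variable with the compactness of the
sphere of imaginary units, and it treats slice domains and product domains
together. It also yields the Quasi-open Mapping Theorem and shows that the wings
always have to be removed.
\end{abstract}


\section{Introduction}\label{sec:introduction}

Slice regular functions, defined by Gentili and Struppa over the
quaternions~\cite{advances} and the octonions~\cite{rocky}, need not be open
maps. A nonconstant one can collapse a sphere to a point; such spheres form its
\emph{degenerate set}. On a domain without real points it can also collapse a
surface, called a \emph{wing}. The Open Mapping Theorem asserts that the function
becomes open once the wings and the closure of the degenerate set are removed,
and that circular open sets have open images when there are no wings.

The theorem has been approached in two main ways. The first one, opened
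in~\cite{open} and followed in~\cite{altavilla}, passes from the Maximum Modulus
Principle to a Minimum Modulus Principle by means of a formula for the reciprocal
of a slice regular function. Over the octonions, after Wang~\cite{wang} had
treated circular open subsets of slice domains by another method, this program
was carried out in~\cite{division}, which settled the case of slice domains. The
second way, developed over the quaternions in~\cite{orientation}, belongs to
differential topology. It led Ghiloni, Perotti and Stoppato to the complete
octonionic statement~\cite[Theorem 6.8]{gps}. They show that the real Jacobian is
nonnegative, bound the dimension of its zero set, describe the fibers, and then
invoke two results of Titus and Young~\cite{titusyoung}.

Here we prove the complete statement without any of these tools. The idea is
the following. A function $f$ attains a value $c$ on the sphere $\alpha+\beta\s$
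exactly when a scalar holomorphic function $Q_c$ vanishes at $\alpha+i\beta$.
Unless $Q_{f(x_0)}\equiv0$, Hurwitz's Theorem shows that values close to $f(x_0)$
are attained on spheres close to the one through $x_0$. By compactness, the
points where they are attained accumulate at a point of that sphere with value
$f(x_0)$. If the sphere is not degenerate, this point can only be $x_0$.

The ingredients have precedents. The function $Q_c$ is the stem function of the
normal function of $f-c$, and the description of its zeros is contained
in~\cite[Theorem 17]{perotti}. Its expression as a sum of squares was exploited
by Mongodi~\cite{mongodi}, who derived quaternionic Rouch\'e and Hurwitz theorems
from it, and by Bisi and Winkelmann~\cite[\S2]{picard}, whose notation we adopt.
To our recollection, Wang's argument for circular sets also works with the normal
function, and we claim no novelty for that case. Closest to our argument
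is~\cite[Lemma 7.3]{gps}. There, for the study of branch points, Hurwitz's
Theorem and explicit estimates are used to count the preimages near $x_0$ of
values $f(x_1)$ that are already attained. Our contribution is to apply Hurwitz's
Theorem to arbitrary nearby values, to replace the estimates by compactness, and
to observe that this one step gives the whole theorem.

Three sections follow.

Section~\ref{sec:preliminaries} fixes the notation and states Hurwitz's Theorem.

Section~\ref{sec:fibers} proves the Open Mapping Theorem.

Section~\ref{sec:sharpness}, which is not needed for that proof, shows that no
nondegenerate point of a wing can be kept and recovers the Quasi-open Mapping
Theorem of~\cite{gps}.


\section{Preliminaries}\label{sec:preliminaries}

\subsection{The octonions}

The real algebra $\oo=\rr^8$ has a unit $1$, and its Euclidean norm satisfies
$|xy|=|x|\,|y|$; see~\cite{baez}. We write $\langle\,,\rangle$ for the scalar
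product. The set $\s$ of imaginary units is the unit sphere of $1^\perp$; in
particular, it is compact. Every octonion can be written as $x=\alpha+\beta J$
with $\alpha,\beta\in\rr$ and $J\in\s$. We put $\s_x:=\alpha+\beta\s$, which is a
$6$-sphere if $x\notin\rr$ and is $\{x\}$ otherwise. A set is \emph{circular} if
it includes $\s_x$ for each of its points $x$.

For $b\neq0$, the linear map $x\mapsto xb$ multiplies all lengths by $|b|$. It is
therefore a bijective similarity of $\oo$, and it takes $1$ to $b$. Hence
\begin{equation}\label{eq:sphere}
\s\,b=\{v\in\oo \,|\, |v|=|b|,\ \langle v,b\rangle=0\}\,.
\end{equation}
This equality is also true for $b=0$.

\subsection{Slice regular functions}

We use the stem function approach of~\cite{perotti}. Let $D\subseteq\cc$ be a
non-empty open set, invariant under conjugation, and let
\[
\OO:=\{\alpha+\beta J \,|\, \alpha+i\beta\in D,\ J\in\s\}\,.
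\]
The open set $\OO$ is a \emph{slice domain} if $D$ is connected and meets $\rr$.
It is a \emph{product domain} if $D$ avoids $\rr$ and consists of two conjugate
connected components. From now on, $\OO$ is of one of these two types.

\begin{definition}
A function $f:\OO\to\oo$ is \emph{slice regular} if there is a holomorphic map
$F=F_1+iF_2:D\to\oo\otimes_\rr\cc=\cc^8$, with $F_1,F_2:D\to\oo$ and
$F(\overline z)=\overline{F(z)}$, such that
\begin{equation}\label{eq:stem}
f(\alpha+\beta J)=F_1(z)+JF_2(z)
\qquad\text{for all } z=\alpha+i\beta\in D,\ J\in\s\,.
\end{equation}
It is \emph{slice constant} if $F$ is locally constant. Its \emph{degenerate set}
is
\[
D_f:=\{\alpha+\beta J\in\OO\setminus\rr \,|\, F_2(\alpha+i\beta)=0\}\,,
\]
and $\overline{D}_f$ is the closure of $D_f$ in $\OO$.
\end{definition}

Such an $f$ is continuous, because $(\alpha+i\beta,J)\mapsto\alpha+\beta J$ is a
proper continuous map of $D\times\s$ onto $\OO$, hence a quotient map.
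By~\eqref{eq:stem}, $f$ is constant on $\s_x$ if $x\in D_f$, and
\begin{equation}\label{eq:injective}
f \text{ is injective on } \s_x \text{ if } x\in\OO\setminus D_f\,.
\end{equation}

Let $G_0,\ldots,G_7:D\to\cc$ be the coordinates of $F$. For
$c=(c_0,\ldots,c_7)\in\oo$, we set
\begin{equation}\label{eq:Q}
Q_c:=\sum_{k=0}^7(G_k-c_k)^2=|F_1-c|^2-|F_2|^2+2i\,\langle F_1-c,F_2\rangle\,.
\end{equation}
The function $Q_c:D\to\cc$ is holomorphic, it depends polynomially on $c$, and
$Q_c(\overline z)=\overline{Q_c(z)}$. The last expression in~\eqref{eq:Q} is the
stem function of the normal function $N(f-c)$. Thus, the condition
$N(f-c)\equiv0$ of~\cite{gps} reads $Q_c\equiv0$.

Besides the Identity Principle, we need one fact from complex analysis. It is
Hurwitz's Theorem~\cite[Chapter VII, Theorem 2.5]{conway}, applied to smaller and
smaller discs.

\begin{theorem}[Hurwitz]\label{thm:hurwitz}
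Let holomorphic functions $g_n:D\to\cc$ converge locally uniformly to $g$, and
let $z_0$ be an isolated zero of $g$. Then one can choose, for all large $n$, a
zero $z_n$ of $g_n$ in such a way that $z_n\to z_0$.
\end{theorem}


\section{Fibers and openness}\label{sec:fibers}

In this section and in the next one, $f:\OO\to\oo$ is a nonconstant slice regular
function and
\[
C_f:=\{c\in\oo \,|\, Q_c\equiv0\}\,.
\]
The set $C_f$ is closed, since $c\mapsto Q_c(z)$ is continuous for each $z$. We
first recall how $Q_c$ detects the fiber over $c$.

\begin{lemma}\label{lem:zeros}
For $z=\alpha+i\beta\in D$ and $c\in\oo$, the function $f$ attains the value $c$
on $\alpha+\beta\s$ if, and only if, $Q_c(z)=0$. If $c\notin C_f$, then all zeros
of $Q_c$ are isolated.
\end{lemma}

\begin{proof}
By~\eqref{eq:stem}, the value $c$ is attained on $\alpha+\beta\s$ exactly when
$c-F_1(z)\in\s\,F_2(z)$. By~\eqref{eq:sphere}, this says that the real and
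imaginary parts of~\eqref{eq:Q} vanish at $z$. If $Q_c$ has a non-isolated zero,
then it vanishes on a component of $D$ and on the conjugate component, that is,
on all of $D$.
\end{proof}

The next result is the core of the proof.

\begin{proposition}\label{prop:main}
Let $x_0\in\OO$ and suppose that $c:=f(x_0)\notin C_f$. If an open set
$U\subseteq\OO$ includes $\s_{x_0}\cap f^{-1}(c)$, then $c$ is an interior point
of $f(U)$.
\end{proposition}

\begin{proof}
Suppose not, and take points $c_n\notin f(U)$ with $c_n\to c$. Write
$x_0=\alpha_0+\beta_0J_0$. By Lemma~\ref{lem:zeros}, $z_0:=\alpha_0+i\beta_0$ is
an isolated zero of $Q_c$. Since $Q_{c_n}\to Q_c$ locally uniformly,
Theorem~\ref{thm:hurwitz} provides, for large $n$, zeros
$z_n=\alpha_n+i\beta_n$ of $Q_{c_n}$ with $z_n\to z_0$. By Lemma~\ref{lem:zeros}
again, there are $J_n\in\s$ such that the points $x_n:=\alpha_n+\beta_nJ_n$
satisfy $f(x_n)=c_n$.

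As $\s$ is compact, we may assume that $J_n\to J\in\s$. Then $x_n$ tends to
$y:=\alpha_0+\beta_0J\in\s_{x_0}$, and $f(y)=c$ by continuity. Therefore
$y\in U$. For large $n$ we get $x_n\in U$ and $c_n\in f(U)$, a contradiction.
\end{proof}

It remains to express the condition $c\notin C_f$ in terms of wings.

\begin{definition}
For $c\in C_f$, the \emph{wing} $W_{f,c}$ is the closure in $\OO$ of
$f^{-1}(c)\setminus D_f$. We put $W_f:=\bigcup_{c\in C_f}W_{f,c}$.
\end{definition}

Since $f^{-1}(c)\setminus D_f\subseteq W_{f,c}\subseteq f^{-1}(c)$, we have
\begin{equation}\label{eq:wings1}
D_f\cup W_f=D_f\cup f^{-1}(C_f)\,.
\end{equation}
Moreover, no wing is empty. Otherwise, for some $c\in C_f$, Lemma~\ref{lem:zeros}
would place a point of $f^{-1}(c)\cap D_f$ on every sphere
$\s_x\subseteq\OO\setminus\rr$. Then $f$ would equal $c$ on $\OO\setminus\rr$,
and by continuity on $\OO$. Thus,
\begin{equation}\label{eq:wings2}
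W_f=\emptyset\quad\Longleftrightarrow\quad C_f=\emptyset\,.
\end{equation}

\begin{remark}
In~\cite[Theorem 6.1 and Definition 6.2]{gps}, the wing $W_{f,c}$ is presented as
the real analytic surface that extends $f^{-1}(c)\setminus D_f$ across isolated
degenerate spheres. This is the same set. We make no use of that description: we
only need~\eqref{eq:wings1} and~\eqref{eq:wings2}, which are immediate from the
definition of~\cite{gps} as well.
\end{remark}

We can now prove the Open Mapping Theorem. The statement
includes~\cite[Theorem 6.8]{gps}, because a function that is not slice constant
is not constant.

\begin{theorem}\label{thm:open}
Let $f$ be a nonconstant octonionic slice regular function on a slice domain or
on a product domain $\OO$.
\begin{enumerate}
\item The set $\OO':=\OO\setminus(\overline{D}_f\cup W_f)$ is open, and
$f_{|_{\OO'}}:\OO'\to\oo$ is an open map.
\item If $W_f=\emptyset$, then $f(U)$ is open for every circular open set
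$U\subseteq\OO$, including $U=\OO$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:wings1}, $\OO'$ is the complement in $\OO$ of the closed set
$\overline{D}_f\cup f^{-1}(C_f)$, so it is open. Let $U\subseteq\OO'$ be open and
let $x_0\in U$. Then $c:=f(x_0)\notin C_f$, and
$\s_{x_0}\cap f^{-1}(c)=\{x_0\}\subseteq U$ by~\eqref{eq:injective}.
Proposition~\ref{prop:main} shows that $c$ is interior to $f(U)$.

If $W_f=\emptyset$, then $C_f=\emptyset$ by~\eqref{eq:wings2}. A circular open
set $U$ includes $\s_{x_0}$ for each $x_0\in U$, so Proposition~\ref{prop:main}
applies at all of its points.
\end{proof}

\begin{remark}
The only property of the product that we have used is $|xy|=|x|\,|y|$, together
with $1b=b$. Nonassociativity causes no extra work, and the same proof is valid
over the quaternions.
\end{remark}


\section{Sharpness and quasi-openness}\label{sec:sharpness}

The examples in~\cite[\S6]{gps} show that neither $\overline{D}_f$ nor $W_f$ can
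be dropped from Theorem~\ref{thm:open}. For wings, the functions $Q_c$ show that
this failure is the rule. We will use the continuous map
\[
p:\OO\to D\,,\qquad p(\alpha+\beta J):=\alpha+i|\beta|\,,
\]
whose fibers are the sets $\s_x$.

\begin{proposition}\label{prop:sharp}
If $W_f\neq\emptyset$, then $\OO$ is a product domain. Moreover, each
$x_0\in W_f\setminus D_f$ has a circular open neighborhood $U$ such that $f(x_0)$
is not interior to $f(U)$.
\end{proposition}

\begin{proof}
Let $c\in C_f$. On $D\cap\rr$ we have $F_2=0$ and $0=Q_c=|F_1-c|^2$. If $\OO$
were a slice domain, the Identity Principle would give $F\equiv c$, and $f$ would
be constant.

Now let $x_0\in W_{f,c}\setminus D_f$. As $x_0$ is neither real nor degenerate,
$b:=F_2(p(x_0))\neq0$. The set
$U:=\{x\in\OO \,|\, \langle b,F_2(p(x))\rangle>0\}$ is a circular open
neighborhood of $x_0$. For $t\in\rr$, Formula~\eqref{eq:Q} and $Q_c\equiv0$ give
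\[
\im Q_{c+tb}=-2t\,\langle b,F_2\rangle\,.
\]
If $t\neq0$, this does not vanish on $p(U)$. By Lemma~\ref{lem:zeros},
$c+tb\notin f(U)$ for all $t\neq0$.
\end{proof}

Since $W_f\setminus D_f$ is non-empty whenever $W_f$ is, the converse of part
{\it 2} of Theorem~\ref{thm:open} is also true.

We end with the Quasi-open Mapping Theorem~\cite[Theorem 5.6]{gps}. In that work
it is obtained from~\cite{titusyoung} and serves as a step towards the Open
Mapping Theorem. Here it is a further consequence of
Proposition~\ref{prop:main}.

\begin{corollary}
Let $K$ be a compact connected component of a fiber $f^{-1}(c)$ and let
$U\subseteq\OO$ be an open set that includes $K$. Then $c$ is interior to $f(U)$.
\end{corollary}

\begin{proof}
On each $\s_x$, the function $f$ is injective or constant. Hence
$\s_x\cap f^{-1}(c)$ is connected. If $c\notin C_f$, pick $x_0\in K$. Then
$\s_{x_0}\cap f^{-1}(c)\subseteq K\subseteq U$, and Proposition~\ref{prop:main}
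applies.

The case $c\in C_f$ cannot occur. Indeed, by~\eqref{eq:wings2} and
Proposition~\ref{prop:sharp}, $\OO$ would be a product domain, so that
$D^+:=p(\OO)$ is a connected open subset of $\cc$. The restriction
$p:f^{-1}(c)\to D^+$ is proper, hence closed; it has connected fibers; and it is
onto by Lemma~\ref{lem:zeros}. A partition of $f^{-1}(c)$ into two non-empty
closed sets would thus induce one of $D^+$. Therefore $K=f^{-1}(c)$, and
$D^+=p(K)$ is compact, which is absurd.
\end{proof}


\end{document}
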